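\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title{The $A_2/G_2$ elliptic model from a generating function: a short proof of
algebraic forms, hidden algebra and quasi-exact-solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokolov and Turbiner found by direct calculation that the Hamiltonian and the third
order integral of the $A_2$ elliptic model become, in suitable variables and gauge,
elements of $U_{sl(3)}$ with polynomial coefficients. We give a proof, including the
explicit formulas, which can be checked by hand. The variables are the coefficients of
an elliptic function $F(z)$ vanishing at the positions of the particles. The addition
theorem gives the action of the Hamiltonian on one power of $F(z)$, and this action
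determines the operator because a plane cubic lies on no conic. In homogeneous
coordinates neither operator depends on the coupling constant, and the integral is a
single $3\times3$ determinant. The hidden algebra and the polynomial eigenfunctions are
then immediate.

The algebraic form of the $G_2$ elliptic model, with its hidden algebra $g^{(2)}$,
follows by conjugating the same homogeneous operator with a power of one coordinate.
\end{abstract}


\maketitle

The $A_2$ elliptic (3-body Calogero-Moser) model has the Hamiltonian
\begin{equation}
\label{H}
 {\cal H}_{A_2}=-\frac12\sum\pa_1^2+\ka\,U\ ,\qquad U=\sum\wp_{23}\ ,\qquad
 \ka=\nu(\nu-1)\ ,
\end{equation}
and the third order integral
\begin{equation}
\label{K}
 K=\pa_1\pa_2\pa_3+\ka\sum\wp_{23}\,\pa_1\ ,
\end{equation}
see e.g. \cite{OP,Oshima}. Here $\pa_i=\pa/\pa x_i$, $\wp_{ij}=\wp(x_i-x_j|g_2,g_3)$,
and {\it a sum without limits runs over the three cyclic permutations of} $1,2,3$.

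Algebraic forms of (\ref{H}), that is, forms with polynomial coefficients, were found by
R\"uhl and Turbiner \cite{RT} in the rational and trigonometric limits. The elliptic
case is due to Sokolov and Turbiner \cite{ST}, whose result rests on long calculations
that are not displayed. Sokolov \cite{S} recovered it from a classification of flat
polynomial metrics, and Matushko and Sokolov \cite{MS} conjectured an $A_N$ version and
verified it for $N\le3$. In \cite{TLG} the commutativity of the two algebraic operators
is again proved by direct calculation. Below we prove the theorem of \cite{ST} without
carrying out the change of variables in the operators. Only textbook properties of the
Weierstrass functions are assumed.

We keep the notation of \cite{ST}. Write $g_2=12(\tau^2-\mu)$,
$g_3=4\tau(2\tau^2-3\mu)$, so that the functions $f=\wp+\tau$ and $w=-f'/2$ satisfy
\begin{equation}
\label{curve}
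 w^2=f^3-3\tau f^2+3\mu f\ .
\end{equation}
All operators act on functions of $y_i=x_i-\frac13(x_1+x_2+x_3)$. Thus $\sum y_1=0$,
$\pa_iy_j=\delta_{ij}-\frac13$, $\sum\pa_1=0$, and
\begin{equation}
\label{H2}
 {\cal H}_{A_2}=\sum\pa_2\pa_3+\ka\,U
 =-\frac13\big(\pa_{y_1}^2+\pa_{y_2}^2-\pa_{y_1}\pa_{y_2}\big)+\ka\,U\ .
\end{equation}
The new variables and their Jacobian are
\begin{equation}
\label{xy}
 x=\frac{f'(y_1)-f'(y_2)}{f(y_1)f'(y_2)-f(y_2)f'(y_1)}\ ,\quad
 y=\frac{2(f(y_1)-f(y_2))}{f(y_1)f'(y_2)-f(y_2)f'(y_1)}\ ,\quad
 W=\frac{\pa(x,y)}{\pa(y_1,y_2)}\ .
\end{equation}
Put $n=-3\nu$ (not necessarily an integer), $D=W^2/12$, and
\begin{equation}
\label{gauge}
 h=D^{-\frac\nu2}\big({\cal H}_{A_2}-n(n-1)\tau\big)D^{\frac\nu2}\ ,\qquad
 k=D^{-\frac\nu2}\,K\,D^{\frac\nu2}\ .
\end{equation}
With $J_0=n-x\pa_x-y\pa_y$, the generators of $sl(3)$ are, up to additive constants,
\[
 J_1=\pa_x\,,\ \ J_2=\pa_y\,,\ \ J_3=x\pa_x\,,\ \ J_4=y\pa_x\,,\ \ J_5=x\pa_y\,,\ \
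 J_6=y\pa_y\,,\ \ J_7=-xJ_0\,,\ \ J_8=-yJ_0\,.
\]

\noindent
{\bf Theorem I} ($A_2$ model, \cite{ST}). {\it Let $\nu,\tau,\mu$ be arbitrary.

(a) The operator $h$ is algebraic,
\begin{equation}
\label{h}
 h=g^{11}\pa_x^2+2g^{12}\pa_x\pa_y+g^{22}\pa_y^2+(1+3\nu)(b_1\pa_x+b_2\pa_y)
 +3\nu(1+3\nu)\mu(2x-3\mu y^2)\ ,
\end{equation}
\begin{align*}
 g^{11}&=x+3\tau x^2+3\mu x^3+3(\mu-\tau^2)y^2-3\mu\tau xy^2-3\mu^2x^2y^2\ ,\\
 2g^{12}&=y\,(3+8\tau x+7\mu x^2-3\mu\tau y^2-6\mu^2xy^2)\ ,\\
 g^{22}&=-\tfrac13x^2+3\tau y^2+4\mu xy^2-3\mu^2y^4\ ,\\
 b_1&=1+4\tau x+5\mu x^2-3\mu\tau y^2-6\mu^2xy^2\ ,\qquad
 b_2=2y\,(2\tau+3\mu x-3\mu^2y^2)\ .
\end{align*}
Moreover, $D=g^{11}g^{22}-(g^{12})^2$, and the potential is rational,
\begin{equation}
\label{U}
 U=\frac{3R^2}{4D}\ ,\qquad R=x+2\tau x^2+\mu x^3-6(\mu-\tau^2)y^2+3\mu\tau xy^2\ .
\end{equation}

(b) The operator $k$ is algebraic and commutes with $h$. It is given explicitly by
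(\ref{Q}) and (\ref{rule}) below.

(c) The operators $h$ and $k$ are polynomials of degrees $2$ and $3$ in $J_1,\dots,J_8$.

(d) For $n=0,1,2,\dots$, when $\ka=n(n+3)/9$, both preserve the space ${\cal P}_n$ of
polynomials in $x,y$ of degree at most $n$. Each eigenvector $\phi\in{\cal P}_n$ of $h$
gives an eigenfunction $\phi\,D^{-n/6}$ of ${\cal H}_{A_2}$. The operator
$i_{par}=\prod_{j=0}^n(j-J_0)$ is a particular integral: $[h,i_{par}]$ annihilates
${\cal P}_n$.}

\medskip
As in \cite{ST}, no boundary conditions are imposed. The definition of $h$ in Eq.~(15)
of \cite{ST} has a prefactor $-3$, which is a misprint: at $\nu=\tau=\mu=0$ one has
$x=-(y_1^2+y_1y_2+y_2^2)$, and both (\ref{H2}) and (\ref{h}) send $x$ to $1$.

The identities to be proved are local, so we work near a generic point $(y_1,y_2)$ and
fix any branches of the powers. Their coefficients are polynomial in $\nu$ and
continuous in $\tau,\mu$. In proving them we may therefore assume that
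$n\notin\mathbb Z$ and that the period lattice is non-degenerate. We shall use the
factorization of an elliptic function into $\si$-functions and the addition formulas
\cite[Ch.~20]{WW}: if $\alpha+\beta+\gamma=0$, then
\begin{gather}
\label{add1}
 \zeta(\alpha)+\zeta(\beta)+\zeta(\gamma)
 =-\frac12\,\frac{\wp'(\alpha)-\wp'(\beta)}{\wp(\alpha)-\wp(\beta)}\ ,\\
\label{add2}
 \big(\zeta(\alpha)+\zeta(\beta)+\zeta(\gamma)\big)^2
 =\wp(\alpha)+\wp(\beta)+\wp(\gamma)\ ,\\
\label{add3}
 \wp(\alpha)-\wp(\beta)=\frac{\si(\alpha-\beta)\,\si(\gamma)}{\si^2(\alpha)\,\si^2(\beta)}\ .
\end{gather}

Let us introduce the generating function
\[
 F(z)=1+x\,f(z)+y\,w(z)\ .
\]
Formulas (\ref{xy}) say exactly that $F(y_1)=F(y_2)=0$. Modulo periods, $F$ has a single
pole, $F\sim y/z^3$, so its third zero is $y_3$. Hence $x,y$ are elliptic and symmetric
in $y_1,y_2,y_3$, and
\begin{equation}
\label{F}
 F(z)=c\ \frac{\si(z-y_1)\si(z-y_2)\si(z-y_3)}{\si^3(z)}\ ,\qquad
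 c=-\frac{y}{\si(y_1)\si(y_2)\si(y_3)}\ .
\end{equation}
Write $f_i=f(y_i)$, $w_i=w(y_i)$, $f_{ij}=f_i-f_j$ and $y_{ij}=y_i-y_j$. By
(\ref{curve}),
\begin{equation}
\label{FF}
 F(z)F(-z)=(1+xf)^2-y^2(f^3-3\tau f^2+3\mu f)=-y^2(f-f_1)(f-f_2)(f-f_3)\ ,
\end{equation}
so the elementary symmetric functions of $f_1,f_2,f_3$ are
\begin{equation}
\label{Vieta}
 \epsilon_1=3\tau+\frac{x^2}{y^2}\ ,\qquad \epsilon_2=3\mu-\frac{2x}{y^2}\ ,\qquad
 \epsilon_3=\frac1{y^2}\ .
\end{equation}

These formulas give the Jacobian and the potential. Since $F(-y_1)=yf'(y_1)$, the
derivative of (\ref{FF}) at $z=y_1$ yields $F'(y_1)=-yf_{12}f_{13}$, and similarly at
$y_2,y_3$. The differential of the relation $F(y_i)=0$ is
\begin{equation}
\label{dy}
 f_i\,dx+w_i\,dy=-F'(y_i)\,dy_i\ .
\end{equation}
Take the exterior product of these equations for $i=1,2$, and use
$f_1w_2-f_2w_1=-f_{12}/y$ and then (\ref{add3}). The result is
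\begin{equation}
\label{W}
 W=-y^3f_{12}f_{23}f_{31}=c^3\,\si(y_{12})\,\si(y_{23})\,\si(y_{31})\ .
\end{equation}
Next, let $Z=\sum\zeta(y_{23})$, so that $U=Z^2$ by (\ref{add2}). By (\ref{add1}) and
$F(y_i)=0$,
\[
 Z=\sum\big(\zeta(y_{23})+\zeta(y_3)-\zeta(y_2)\big)=\sum\frac{2+x(f_2+f_3)}{y\,f_{23}}\ .
\]
Multiplying by (\ref{W}) and inserting (\ref{Vieta}), we get
\[
 WZ=y^2\sum\big(2+x(f_2+f_3)\big)f_{12}f_{13}
 =y^2\big(2(\epsilon_1^2-3\epsilon_2)+x(\epsilon_1\epsilon_2-9\epsilon_3)\big)=3R\ .
\]
This proves (\ref{U}).

The operators $h$ and $k$ will be found from two observations. In what follows a prime
on $F$ or $S$ denotes $d/dz$.

\medskip\noindent
{\it Observation I:} Let $S=\sum\wp(y_1-z)$. For every fixed $z$ the function
$\Psi=W^\nu F(z)^n$ satisfies
\begin{equation}
\label{obs}
 {\cal H}_{A_2}\Psi=-\frac{n(n-1)}{3}\,S\,\Psi\ ,\qquad
 K\Psi=\frac{n(n-1)(n-2)}{27}\,S'\,\Psi\ .
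\end{equation}

The first formula is the case of four masses $(1,1,1,-3)$ of Langmann's source identity
\cite{L}, which extends a trigonometric identity of Sen \cite{Sen}. We prove both
formulas directly. The factor $c$ cancels between (\ref{F}) and (\ref{W}), so up to a
factor depending only on $z$,
\[
 \Psi=\left(\frac{\si(y_{12})\,\si(y_{23})\,\si(y_{31})}
 {\si^3(y_1-z)\,\si^3(y_2-z)\,\si^3(y_3-z)}\right)^{\nu}.
\]
Put $P_i=\wp(y_i-z)$ and $s_1=\zeta(y_{23})+\zeta(y_3-z)+\zeta(z-y_2)$. This definition
and the formulas that follow are extended by cyclic permutation. By (\ref{add2}) and
(\ref{add1}),
\[
 s_1^2=\wp_{23}+S-P_1\ ,\qquad \Big(\sum s_1\Big)^2=U\ ,\qquad
 2s_1(P_2-P_3)=\wp'(y_2-z)+\wp'(y_3-z)\ .
\]
Differentiation gives $\pa_1\Psi=\nu A_1\Psi$, where
\[
 A_1=\zeta(y_{12})-\zeta(y_{31})-2\zeta(y_1-z)+\zeta(y_2-z)+\zeta(y_3-z)=s_3-s_2\ ,
\]
and then
\[
 \pa_2A_3=\pa_3A_2=\wp_{23}+P_1-\tfrac23S\ ,\qquad \pa_1\pa_2A_3=-\tfrac29S'\ .
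\]
Let $M=\sum\wp_{23}A_1$. Since $\sum A_1=0$, we have
\begin{gather*}
 \sum A_2A_3=\tfrac12\Big(\sum s_1\Big)^2-\tfrac32\sum s_1^2=-U-3S\ ,\qquad
 \sum A_1P_1=\sum s_1(P_2-P_3)=-S'\ ,\\
 A_1A_2A_3=-\sum s_1^2A_1=-M-S'\ ,\qquad \sum A_1\,\pa_2A_3=M-S'\ .
\end{gather*}
Substitution into (\ref{H2}) and (\ref{K}) gives
\begin{align*}
 \Psi^{-1}{\cal H}_{A_2}\Psi&=-\nu^2(U+3S)+\nu(U-S)+\ka U=-\nu(3\nu+1)\,S\ ,\\
 \Psi^{-1}K\Psi&=-\nu^3(M+S')+\nu^2(M-S')-\tfrac29\nu S'+\ka\nu M
 =-\nu(\nu+\tfrac13)(\nu+\tfrac23)\,S'\ ,
\end{align*}
which is (\ref{obs}).

\medskip\noindent
{\it Observation II:} Let $L$ be a differential operator in $x,y$ of order at most two,
with coefficients independent of $z$. If $n\ne0,1$ and $L\,F(z)^n=0$ identically in
$z$, then $L=0$.

Indeed, at a fixed point $(x,y)$ the expression $F^{2-n}LF^n$ is a quadratic form in
$F,f,w$, whose coefficients are those of $L$ multiplied by $1$, $n$ or $n(n-1)$. The
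functions $F,f,w$ are a basis of the span of $1,f,w$. They obey no homogeneous quadratic
relation, because $1,f,w,f^2,fw,w^2$ have poles of the distinct orders $0,2,3,4,5,6$ at
$z=0$.

\medskip
It is therefore enough to exhibit a second order operator which acts on $F^n$ as $h$
does. We use homogeneous coordinates, identifying a function $\phi(x,y)$ with the
function $t^n\phi(x/t,y/t)$ of degree $n$. Let $\Phi(t,x,y;r,p,q)$ be a form of bidegree
$(d,d)$, that is, a polynomial homogeneous of degree $d$ in each triple. Replace $r,p,q$
by $\pa_t,\pa_x,\pa_y$, written to the right of $t,x,y$. The resulting operator
$\widehat\Phi$ preserves the degree of homogeneity, so at $t=1$ it is an operator in
$x,y$ of order at most $d$. For $\ell=tr+xp+yq$ with constant $r,p,q$,
\begin{equation}
\label{power}
 \widehat\Phi\,\ell^{\,n}=n(n-1)\cdots(n-d+1)\ \ell^{\,n-d}\,\Phi\ .
\end{equation}
To write $\widehat\Phi$ in $x,y$, put $t=1$ and $r=\ell-xp-yq$, and expand:
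\begin{equation}
\label{rule}
 \Phi=\sum_{i+j\le d}c_{ij}(x,y)\,p^iq^j\ell^{\,d-i-j}\quad\Longrightarrow\quad
 \widehat\Phi=\sum_{i+j\le d}\Big(\prod_{l=i+j}^{d-1}(n-l)\Big)\,
 c_{ij}(x,y)\,\pa_x^i\pa_y^j\ .
\end{equation}
This holds because the operator on the right also satisfies (\ref{power}) for all
$r,p,q$, which fixes its coefficients when $n\notin\mathbb Z$. In particular,
$\widehat\Phi$ is algebraic. Note that $\ell=F(z)$ when $t=1$ and $(r,p,q)$ is the point
$X(z)=(1,f,w)$ of the cubic (\ref{curve}).

By (\ref{F}), $(\log F)''=3f-(S+3\tau)$. Hence (\ref{gauge}) and (\ref{obs}) give
\begin{equation}
\label{hF}
 h\,F^n=n(n-1)F^{n-2}\,b(z)\ ,\qquad
 b(z)=-\tfrac13F^2(S+3\tau)=\tfrac13\big(FF''-F'^2\big)-fF^2\ .
\end{equation}
We have $f'=-2w$, $w'=-3(f^2-2\tau f+\mu)$ and $w''=12(f-\tau)w$. With these and
(\ref{curve}), the coefficients of $b(z)$ as a polynomial in $x,y$ are
\begin{align*}
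 1:&\quad -f\ ,\\
 x:&\quad \tfrac13f''-2f^2=2\mu-4\tau f\ ,\\
 y:&\quad \tfrac13w''-2fw=2fw-4\tau w\ ,\\
 x^2:&\quad \tfrac13(ff''-f'^2)-f^3=-\tfrac13w^2-\tau f^2-\mu f\ ,\\
 xy:&\quad \tfrac13(fw''+wf''-2f'w')-2f^2w=-2\mu w\ ,\\
 y^2:&\quad \tfrac13(ww''-w'^2)-fw^2=-\tau w^2+3(\mu-\tau^2)f^2+3\tau\mu f-3\mu^2\ .
\end{align*}
Thus $b(z)$ is the value at $t=1$, $(r,p,q)=X(z)$ of the form
\begin{equation}
\label{B}
\begin{split}
 B={}&-t^2rp+tx\,(2\mu r^2-4\tau rp)+ty\,(2pq-4\tau rq)
      -x^2\big(\tfrac13q^2+\tau p^2+\mu rp\big)\\
     &-2\mu\,xy\,rq+y^2\big(-\tau q^2+3(\mu-\tau^2)p^2+3\tau\mu\,rp-3\mu^2r^2\big)\ .
\end{split}
\end{equation}
By (\ref{power}) and (\ref{hF}), $h-\widehat B$ annihilates $F^n$, and Observation II
gives
\begin{equation}
\label{hB}
 h=\widehat B\ .
\end{equation}
Putting $t=1$, $r=\ell-xp-yq$ in (\ref{B}), we find
\[
 B=g^{11}p^2+2g^{12}pq+g^{22}q^2-\ell\,(b_1p+b_2q)+\mu(2x-3\mu y^2)\,\ell^{\,2}\ ,
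\]
and (\ref{rule}) turns this into (\ref{h}). The matrix of leading coefficients of
(\ref{H2}) in the coordinates $y_1,y_2$ has determinant $1/12$, so
$\det(g^{ij})=W^2/12=D$. Part (a) is proved.

The hidden algebra needs no further calculation. The nine operators of bidegree $(1,1)$
are
\[
 t\pa_t=J_0\,,\quad t\pa_x=J_1\,,\quad t\pa_y=J_2\,,\quad J_3,\,J_4,\,J_5,\,J_6\,,\quad
 x\pa_t=-J_7\,,\quad y\pa_t=-J_8\,,
\]
and $J_0=n-J_3-J_6$. A monomial operator of bidegree $(d,d)$ differs from a product of
$d$ of them by monomials of bidegrees $(j,j)$ with $j<d$. By induction, every
$\widehat\Phi$ is a polynomial of degree at most $d$ in $J_1,\dots,J_8$. Reading
(\ref{B}) term by term, we obtain the Euler-Arnold top
\begin{equation}
\label{top}
\begin{split}
 h={}&J_1(2J_6-J_0)-2\mu J_0J_7-4\tau J_0(J_3+J_6)+\mu J_7(J_3+2J_6)-\tfrac13J_5^2\\
 &-\tau\,(J_3^2-J_3+J_6^2-J_6)+3(\mu-\tau^2)J_4^2-3\tau\mu J_4J_8-3\mu^2J_8^2\ .
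\end{split}
\end{equation}
For $n=0,1,2,\dots$ the space ${\cal P}_n$ is the space of homogeneous polynomials of
degree $n$ in $t,x,y$, which every $\widehat\Phi$ preserves. On it $J_0=t\pa_t$ is
diagonal with eigenvalues $0,\dots,n$. Hence $i_{par}$ annihilates ${\cal P}_n$, and so
does $[h,i_{par}]$. This proves (c) and (d) for $h$. The construction is projectively
covariant, since linear substitutions in $t,x,y$ preserve both ${\cal P}_n$ and the class
of operators $\widehat\Phi$.

Let us pass to the integral. We claim that
\begin{equation}
\label{Q}
 k=\widehat Q\ ,\qquad Q=\frac19\,\frac{\pa(\ell,B,C)}{\pa(r,p,q)}\ ,\qquad
 C=rq^2-p^3+3\tau rp^2-3\mu r^2p\ .
\end{equation}
Here $C=0$ is the cubic (\ref{curve}). The form $Q$ has bidegree $(3,3)$, so (\ref{Q})
implies that $k$ is algebraic and proves (c) and (d) for $k$.

Let $\nabla$ be the gradient in $r,p,q$. At the point $X=X(z)$ we have
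$\nabla C=X'\times X$, because both vectors are orthogonal to $X$ and have last two
components $w',-f'$. Therefore, at $t=1$ and $(r,p,q)=X$,
\[
 9Q=(\nabla\ell\times\nabla B)\cdot(X'\times X)=2F'b-Fb'=-F^3\,(b/F^2)'=\tfrac13F^3S'\ .
\]
By (\ref{obs}) and (\ref{power}), the operator $L=k-\widehat Q$ annihilates $F^n$. In
view of Observation II, it remains to show that its third order symbol vanishes.

Fix $(x,y)$ and $t=1$, and identify the covector $p\,dx+q\,dy$ with the point
$(-xp-yq,p,q)$ of the plane $\Pi=\{\ell=0\}$. By (\ref{rule}), the symbol of
$\widehat\Phi$ is $\Phi|_\Pi$. Let $\pi_i$ be the symbol of $\pa_i$, so that
$\sum\pi_1=0$ and the symbol of $k$ is $\pi_1\pi_2\pi_3$. By (\ref{hB}),
$B|_\Pi=\sum\pi_2\pi_3$. By (\ref{dy}), the point $X(y_1)$ of the cubic is a non-zero
multiple of $dy_1$, at which $(\pi_1,\pi_2,\pi_3)=\frac13(2,-1,-1)$. Hence $C|_\Pi$ is
divisible by $\pi_2-\pi_3$, and by the same argument for $y_2,y_3$ it is proportional to
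$(\pi_1-\pi_2)(\pi_2-\pi_3)(\pi_3-\pi_1)$.

Computing the determinant (\ref{Q}) in the coordinates $(\ell,p,q)$, we see that
$9Q|_\Pi$ is the Jacobian of the binary forms $B|_\Pi$ and $C|_\Pi$. A transposition of
the $\pi_i$ fixes $B|_\Pi$ and changes the signs of $C|_\Pi$ and of $dp\wedge dq$. So
$Q|_\Pi$ is a symmetric cubic form, that is, a multiple of $\pi_1\pi_2\pi_3$. The symbol
of $L$ is therefore $\rho\,\pi_1\pi_2\pi_3$ for some $\rho=\rho(x,y)$. Now $F^{3-n}LF^n$
is a cubic form in $F,f,w$ which vanishes identically in $z$. At $z=y_1$, where $F=0$,
it equals $n(n-1)(n-2)$ times the symbol of $L$ at $X(y_1)$. Since
$\pi_1\pi_2\pi_3\ne0$ there, $\rho=0$, and (\ref{Q}) follows.

The relation $[h,k]=0$ is the classical $[{\cal H}_{A_2},K]=0$, whose proof we recall.
The operator $\pa_1$ commutes with $\wp_{23}$, and $\sum\pa_2\pa_3=\pa_2\pa_3-\pa_1^2$.
So the terms of the commutator that are linear in $\ka$ cancel in pairs,
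$[\pa_2\pa_3-\pa_1^2,\,\wp_{23}\pa_1]+[\wp_{23},\,\pa_1\pa_2\pa_3]=0$. By (\ref{add1}),
the coefficient of $\ka^2$ is
\[
 -\sum\wp_{23}\,(\wp'_{12}-\wp'_{31})=2Z\sum\wp_{23}\,(\wp_{12}-\wp_{31})=0\ .
\]
This completes the proof of Theorem I.

For comparison, expanding (\ref{Q}) by (\ref{rule}) gives the ten coefficients in
Eq.~(24) of \cite{ST}, except that the free term,
$2\nu(1+3\nu)(2+3\nu)\mu y(2\tau+3\mu x-3\mu^2y^2)$, has the opposite sign. Our sign
agrees with \cite{TLG}. The choice of $Q$ comes from classical invariant theory. Up to
factors, $B|_\Pi$ and $Q|_\Pi$ are the Hessian and the cubic covariant of the binary
cubic $C|_\Pi$, and the passage from binary to ternary forms is Clebsch's transfer
principle, see e.g. \cite{Dolgachev}.

We turn to the $G_2$ elliptic model \cite{OP},
\begin{equation}
\label{HG2}
 {\cal H}_{G_2}=\sum\pa_2\pa_3+(\nu-\la)(\nu-\la-1)\,U+\la(3\la-1)\sum\wp(y_1)\ ,
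\end{equation}
and to the variables $u=x$, $v=y^2$, which are also invariant under $y_i\to-y_i$. The
algebra $g^{(2)}$ of Rosenbaum, Turbiner and Capella \cite{RTC} is generated by the
constants and the eleven operators
\begin{equation}
\label{g2}
\begin{gathered}
 J_0=n-u\pa_u-2v\pa_v\,,\quad J_1=\pa_u\,,\quad J_3=u\pa_u\,,\quad J_6=2v\pa_v\,,\quad
 J_7=-uJ_0\,,\\
 J_4^2=v\pa_u^2\,,\quad J_4J_8=-v\pa_uJ_0\,,\quad J_8^2=vJ_0(J_0-1)\,,\qquad
 \pa_v\,,\quad u\pa_v\,,\quad u^2\pa_v\,.
\end{gathered}
\end{equation}

\noindent
{\bf Theorem II} ($G_2$ model, \cite{ST}). {\it Let $\nu,\la,\tau,\mu$ be arbitrary,
$\Gamma=v^{\frac{3\la}2}D^{\frac{\nu-\la}2}$, and
$E_1=3\nu(3\nu+6\la+1)\tau-3\la(3\la-1)\tau$. Then
\begin{equation}
\label{hG2}
 \Gamma^{-1}({\cal H}_{G_2}-E_1)\,\Gamma=h+\la h_1\ ,
\end{equation}
\[
 h_1=6(1+2\tau u+\mu u^2)\,\pa_u+4(-u^2+3\tau v+3\mu uv)\,\pa_v+18\nu\mu\,u\ .
\]
Both $h$ and $h_1$ belong to $g^{(2)}$, and so are algebraic in $u,v$. For
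$n=0,1,2,\dots$ they preserve ${\cal Q}_n=\langle u^iv^j\,|\,i+2j\le n\rangle$, each
eigenvector $\phi\in{\cal Q}_n$ of $h+\la h_1$ gives an eigenfunction $\phi\,\Gamma$ of
${\cal H}_{G_2}$, and $[h+\la h_1,i_{par}]$ annihilates ${\cal Q}_n$.}

\medskip
The proof uses the fact that $B$ does not contain $\nu$. Put $m=3\la$. Replacing $\nu$
by $\nu-\la$ replaces $n$ by $n+m$, and $\sum\wp(y_1)=x^2/y^2$ by (\ref{Vieta}) and
$\wp=f-\tau$. So (\ref{gauge}) and (\ref{hB}) give
\[
 D^{-\frac{\nu-\la}2}\,{\cal H}_{G_2}\,D^{\frac{\nu-\la}2}
 =\widehat B+(n+m)(n+m-1)\tau+\frac{m(m-1)}3\,\frac{x^2}{y^2}\ ,
\]
acting on functions of degree $n+m$. These are the functions $y^m\phi$ with $\phi$ of
degree $n$. The Leibniz rule, applied to the terms of (\ref{B}) containing $q$, gives
\[
 y^{-m}\widehat B\,y^m=\widehat B+m\big(2t\pa_x-(4\tau t+2\mu x)\pa_t\big)
 -\Big(\frac{x^2}3+\tau y^2\Big)\Big(\frac{2m}y\,\pa_y+\frac{m(m-1)}{y^2}\Big)\ .
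\]
The two terms with $x^2/y^2$ cancel. At $t=1$ we have $\pa_t=n-u\pa_u-2v\pa_v$ and
$y^{-1}\pa_y=2\pa_v$, so the first order terms added to $\widehat B$ sum to
$\la h_1-4mn\tau$. Altogether,
\begin{equation}
\label{const}
 \Gamma^{-1}{\cal H}_{G_2}\Gamma-(h+\la h_1)
 =\big((n+m)(n+m-1)-m(m-1)-4mn\big)\tau=3\nu(3\nu+6\la+1)\tau\ .
\end{equation}
Thus, for the potential normalized as in (\ref{HG2}), the constant to be subtracted in
(\ref{hG2}) is the first term $3\nu(3\nu+6\la+1)\tau$ of $E_1$ alone, exactly as in
\cite{ST}. The second term of $E_1$ is to be kept only if $\wp(y_i)$ in the last sum of
(\ref{HG2}) is replaced by $\wp(y_i)-\tau$, and (\ref{const}) is the precise form of
(\ref{hG2}).

Every term of (\ref{top}) is visibly a polynomial in the operators (\ref{g2}), except
for $J_5^2$, and
\[
 J_5^2=2(J_6+1)\,u^2\pa_v\ ,\qquad h_1=6J_1+12\tau J_3+6\tau J_6+6\mu J_7-4u^2\pa_v\ .
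\]
Hence $h,h_1\in g^{(2)}$. At $\la=0$ this is the second hidden algebra of the $A_2$
model. The space ${\cal Q}_n$ is the part of ${\cal P}_n$ that is even in $y$. All the
operators (\ref{g2}) preserve it, and $i_{par}$ annihilates it. This completes the proof
of Theorem II. The substitutions $u\to u+a_0$, $v\to v+a_1u^2+a_2u+a_3$ also preserve
${\cal Q}_n$, since they do not raise the weight $i+2j$. At $\la=\frac13$ the last sum
in (\ref{HG2}) drops out, which gives the additional $A_2$ eigenfunctions of \cite{ST}
at $\ka=(n+1)(n+4)/9$.

To summarize, the algebraic forms of both models, the integral of the $A_2$ model and
the two hidden algebras all come from the single form (\ref{B}), which is the expression
$\frac13(FF''-F'^2)-fF^2$ written in $1,f,w$. The coupling constant of the $A_2$ model
enters only as a degree of homogeneity. By (\ref{rule}), this accounts for the factors
$1+3\nu$ and $2+3\nu$ in the formulas of \cite{ST}.

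Related structures are known for any number of particles. Hasegawa \cite{Hasegawa} found
invariant spaces of symmetric theta functions for the Ruijsenaars operators, and Levin,
Olshanetsky and Zotov \cite{LOZ} related the classical elliptic Calogero-Moser system to
an Euler-Arnold top. Neither result is used above. Observation II is special to three
particles, since for more particles the curve $X(z)$ lies on quadrics. We make no claim
about the $A_N$ conjectures of \cite{ST,MS}, nor about the algebraic form of the sixth
order $G_2$ integral, whose calculation is postponed in \cite{ST}.

\medskip\noindent
{\it Note added (correction to the statement of Theorem II).} For the Hamiltonian
(\ref{HG2}) the constant in Theorem II should read $E_1=3\nu(3\nu+6\la+1)\tau$, without
the term $-3\la(3\la-1)\tau$. This is the value proved in (\ref{const}) and the one given
in \cite{ST}. Nothing else is affected.

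\end{document}
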